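\documentclass[aip,jmp,amsmath,amssymb,preprint,author-numerical]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{Third-order superintegrability in parabolic coordinates: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popper, Post and Winternitz showed, using computer algebra, that a real potential in the Euclidean plane which separates in parabolic coordinates and has a third-order integral of motion is second-order superintegrable. We give a proof that can be checked by hand and that covers classical and quantum mechanics at once. The determining equations are replaced by one linear equation for a generating function. The potential is read off from the leading terms of this equation at infinity, on the axis and on an isotropic line. The same argument shows that the third-order integrals are reducible, apart from an explicit list of potentials that depend on $\hbar$.
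\end{abstract}

\maketitle

\section{Introduction}

Third-order superintegrable systems in the Euclidean plane have been studied one separable coordinate system at a time. This article concerns the parabolic case. Let
\be H=\tfrac12(p_1^2+p_2^2)+V(x,y)\ee
be a classical or quantum Hamiltonian. An integral of order $n$ is a polynomial of degree $n$ in the momenta that Poisson commutes with $H$, or a differential operator of order $n$ that commutes with $H$. The system is superintegrable if it has two integrals which, together with $H$, are independent.

The second-order systems, which include the Kepler problem and the harmonic oscillator, fall into four families.\cite{FMSUW,WSUF} Three of these separate in the parabolic coordinates
\[ x=\tfrac12(\xi^2-\eta^2),\qquad y=\xi\eta .\]
With $R=\xi^2+\eta^2$, they are
\begin{align}
V_1&=\alpha(\xi^4-\xi^2\eta^2+\eta^4)+\beta(\xi^2-\eta^2)+\frac{\gamma}{\xi^2\eta^2}
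=\alpha(4x^2+y^2)+2\beta x+\frac{\gamma}{y^2},\label{V1}\\
V_2&=\frac1R\Big(\frac{\alpha}{\xi^2}+\frac{\beta}{\eta^2}+\gamma\Big),\label{V2}\\
V_3&=\frac{\alpha\xi+\beta\eta+\gamma}{R}.\label{V3}
\end{align}

The study of third-order integrals goes back to Drach\cite{Drach} and was made systematic by Gravel and Winternitz.\cite{GW} Separation in Cartesian\cite{Gravel} or polar\cite{TW} coordinates leads to new potentials, some involving Painlev\'e transcendents. Popper, Post and Winternitz\cite{PPW} found that parabolic coordinates lead only to (\ref{V1}--\ref{V3}). They derive fourteen linear differential equations of order 17 for each of the two functions in the potential. These give an ansatz containing some twenty powers, a square root and a logarithm, which is then reduced by machine, through expressions too long to print. Later accounts\cite{MPW,MPS} restate the linear equations and rely on that computation. We know of no other proof.

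The purpose of this article is to prove their classification (Theorem \ref{main}) and the accompanying statement on reducibility (Theorem \ref{red}) without a computer. No result of Ref.~\onlinecite{PPW} is used. The main outside fact needed is Fuchs's theorem on regular singular points.

Several ideas are borrowed. We start from the canonical form of a symmetry given by Kalnins, Kress and Miller.\cite{KKM} Equation (\ref{master}) below is theirs in the classical case. In the quantum case they obtain two coupled equations, and we observe that at third order one equation suffices. The use of the linear compatibility condition as an ordinary differential equation comes from Refs.~\onlinecite{Gravel}, \onlinecite{PPW} and \onlinecite{MPS}. Determining separable systems from their complex singularities goes back to Koenigs.\cite{Koenigs}

\section{The determining equations}

Separability in parabolic coordinates means that
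\be\label{H} H=\frac1{2R}(p_\xi^2+p_\eta^2)+V,\qquad V=\frac{W_1(\xi)+W_2(\eta)}{R},\ee
where $p_\xi=-i\hbar\partial_\xi$ and $p_\eta=-i\hbar\partial_\eta$ in quantum mechanics. In the formulas that follow, classical mechanics corresponds to $\hbar=0$. The integral responsible for separation is $Y=\frac12p_\xi^2+W_1-\xi^2H$. Its leading term is $-L_3p_2$, where $L_3=xp_2-yp_1$.

The problem is local. We assume that $W_1$, $W_2$ and the coefficients of the integrals are smooth on an open rectangle in the $(\xi,\eta)$ plane, not containing the origin, and that $W_1$, $W_2$ are real. Since $H$ has real coefficients, it is enough to consider integrals with real coefficients.

For parameters $E$ and $\lambda$, put
\begin{align*}
U_1&=W_1-E\xi^2-\lambda,&\mathcal L_1&=2U_1\partial_\xi^2+U_1'\partial_\xi-\tfrac14\hbar^2\partial_\xi^4,\\
U_2&=W_2-E\eta^2+\lambda,&\mathcal L_2&=2U_2\partial_\eta^2+U_2'\partial_\eta-\tfrac14\hbar^2\partial_\eta^4.
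\end{align*}
We write $\Delta=\partial_\xi^2+\partial_\eta^2$.

\begin{lemma}\label{gen}
An integral $X$ of order at most three determines, linearly and up to additive constants, real functions $\Phi_0,\Phi_1,\Phi_2$ of $(\xi,\eta)$ such that
\be\label{master} \mathcal L_1\Phi=\mathcal L_2\Phi,\qquad \Phi=\Phi_0+E\Phi_1+\lambda\Phi_2,\ee
for all $E$ and $\lambda$. The order of $X$ is three if and only if $\Phi_1$ and $\Phi_2$ are not both constant.
\end{lemma}

\pf In classical mechanics, the part of $X$ that is odd in the momenta is itself an integral. On the level set $H=E$, $Y=\lambda$ we have $p_\xi^2=-2U_1$ and $p_\eta^2=-2U_2$. So the odd part equals $Ap_\xi+Bp_\eta$, with $A$ and $B$ affine in $(E,\lambda)$. Hamilton's equations are $R\dot\xi=p_\xi$, $R\dot p_\xi=-U_1'$, and likewise for $\eta$. They give
\[ (A_\eta+B_\xi)p_\xi p_\eta=2U_1A_\xi+U_1'A+2U_2B_\eta+U_2'B .\]
At each point $(E,\lambda)$ fills an open set and the sign of $p_\xi p_\eta$ is free, so both sides vanish. Hence $A=\Phi_\xi$ and $B=-\Phi_\eta$, where $\Phi$ satisfies (\ref{master}).

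In quantum mechanics, let $u_i=2U_i/\hbar^2$ and consider the eigenfunctions $\psi=\psi_1(\xi)\psi_2(\eta)$ with $\psi_i''=u_i\psi_i$. Eliminating repeated derivatives gives
\[ X\psi=C\psi_{\xi\eta}+A\psi_\xi+B\psi_\eta+G\psi,\]
where $A,B,G$ are affine in $(E,\lambda)$ and $C$ does not depend on them. Since $X$ commutes with $H$, we have $(\Delta-u_1-u_2)X\psi=0$. The coefficients of $\psi_{\xi\eta},\psi_\xi,\psi_\eta,\psi$ must vanish separately. With $J_1=2u_1\partial_\xi+u_1'$ and $J_2=2u_2\partial_\eta+u_2'$, this reads
\begin{gather}
\Delta C+2A_\eta+2B_\xi=0,\label{k1}\\
\Delta A+2G_\xi+J_2C=0,\qquad \Delta B+2G_\eta+J_1C=0,\label{k2}\\
\Delta G+J_1A+J_2B=0.\label{k3}
\end{gather}
Let a tilde denote the coefficient of $\lambda$. The $\lambda$ term of (\ref{k1}) and the $\lambda^2$ term of (\ref{k3}) are the Cauchy--Riemann equations for $\tilde A+i\tilde B$, so $\tilde A$ and $\tilde B$ are harmonic. Then (\ref{k2}) gives $\hbar^2\tilde G_\xi=-2C_\eta$ and $\hbar^2\tilde G_\eta=2C_\xi$, so $C$ is harmonic. By (\ref{k1}) there is now a function $\Phi$ with
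\[ \Phi_\xi=A-\tfrac12C_\eta,\qquad \Phi_\eta=-B+\tfrac12C_\xi .\]
Using (\ref{k2}) to eliminate $G$ from (\ref{k3}), we get $J_1\Phi_\xi-J_2\Phi_\eta=\frac12(\partial_\xi^4-\partial_\eta^4)\Phi$. This is (\ref{master}).

In both cases the parameters enter $A$ and $B$ only through multiples of $U_1$ and $U_2$. Up to a constant factor, the four multipliers are the leading coefficients of $X$. The map $(E,\lambda)\mapsto(U_1,U_2)$ is invertible, and the last statement follows.\qed

We now expand (\ref{master}) in $E$ and $\lambda$. Let $D_i$ be $\mathcal L_i$ at $E=\lambda=0$, and put
\[ D=D_1-D_2,\qquad K=\xi\partial_\xi+\eta\partial_\eta,\qquad N=\xi\partial_\xi-\eta\partial_\eta,\qquad M=KN .\]
Then $\mathcal L_1-\mathcal L_2=D-2EM-2\lambda\Delta$, and (\ref{master}) becomes
\begin{gather}
\Delta\Phi_2=0,\qquad M\Phi_1=0,\qquad \Delta\Phi_1+M\Phi_2=0,\label{top}\\
2\Delta\Phi_0=D\Phi_2,\qquad 2M\Phi_0=D\Phi_1,\label{mid}\\
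D\Phi_0=0.\label{bot}
\end{gather}
The operators $R^{-1}N=\partial_x$ and $R^{-1}\Delta=\partial_x^2+\partial_y^2$ commute. Also $\Delta R^{-1}K=(K+4)\Delta R^{-1}$. Hence
\be\label{id} \Delta R^{-1}M=(K+4)NR^{-1}\Delta .\ee
We shall often use the variables $z=\xi+i\eta$ and $w=\xi-i\eta$, in which
\[ R=zw,\qquad \Delta=4\partial_z\partial_w,\qquad K=z\partial_z+w\partial_w,\qquad N=w\partial_z+z\partial_w .\]

\begin{lemma}\label{lead}
Up to additive constants, the real solutions of (\ref{top}) are
\begin{align*}
\Phi_1&=-4a\xi^3\eta^3-2b\xi^2\eta^2+d\,\xi\eta+2\re\Big(\mu_1\log z+\frac{\nu w^2}{4z^2}\Big),\\
\Phi_2&=3a(\xi^3\eta-\xi\eta^3)+b(\xi^2-\eta^2)+c\,\xi\eta+2\re\Big(\mu_2\log z+\frac{\nu}{z^2}\Big),
\end{align*}
with $a,b,c,d$ real and $\mu_1,\mu_2,\nu$ complex.
\end{lemma}

\pf Substitution shows that these are solutions. Conversely, write $\Phi_2=\re\varphi(z)$ with $\varphi$ holomorphic, and let $\theta=z\,d/dz$. Then $R^{-1}M\varphi=z^{-2}\theta^2\varphi$. Applying (\ref{id}) to $\Phi_1$ gives
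\[ 0=R^{-1}(K+4)NR^{-1}M\Phi_2=\re\big[z^{-4}\theta^2(\theta^2-4)\varphi\big].\]
So the bracket is an imaginary constant, which gives the stated $\Phi_2$. The function $\Phi_1$ is then determined up to a harmonic function $\re\varphi$ with $\re(z^{-2}\theta^2\varphi)=0$. Such a function is a combination of $1$, $\xi\eta$, $\log R$ and $\arg z$.\qed

From now on $X$ has order three, so these constants are not all zero. We shall prove that $W_1$ and $W_2$ are Laurent polynomials. A smooth function that is a Laurent polynomial on each of finitely many adjacent intervals is a single Laurent polynomial. We may therefore discard finitely many values of $\xi$ and of $\eta$, including $0$, and work on any of the remaining rectangles.

\section{General properties of $W_1$, $W_2$ and $\Phi_0$}

Applying (\ref{id}) to $\Phi_0$ and using (\ref{mid}), we obtain the linear compatibility condition
\[ \Delta R^{-1}D\Phi_1-(K+4)NR^{-1}D\Phi_2=0 .\]
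It does not contain $\hbar$. Indeed, $\partial_\xi^4-\partial_\eta^4=8\partial_z\partial_w(\partial_z^2+\partial_w^2)$ annihilates $\Phi_2$ and maps $\Phi_1$ to $R$ times a multiple of the harmonic function $\re(\nu z^{-6})$. The condition can thus be written $Q_1=Q_2$, where
\be\label{Q} Q_i=\Big[\Delta R^{-1}D_i\Phi_1-(K+4)NR^{-1}D_i\Phi_2\Big]_{\hbar=0}\ee
is a linear form in $W_i,\dots,W_i'''$ with coefficients in $\mathbb C[\xi,\eta,1/R]$.

For a large integer $s$, the function $R^sQ_1$ is a polynomial in $\eta$ and $R^sQ_2$ is a polynomial in $\xi$, both of bounded degree. By interpolation, their common value is a polynomial $\Pi(\xi,\eta)$. Thus
\be\label{lin} Q_1=\Pi/R^s,\qquad Q_2=\Pi/R^s.\ee
The first equation holds for all complex $\eta$ and the second for all complex $\xi$, provided that $R\neq0$. We shall never need to expand them in full.

By a \emph{regular expansion} at $\eta=\infty$ we mean a finite sum of terms $\eta^\rho(\log\eta)^mh(1/\eta)$, with $h$ holomorphic at $0$. At $\eta=0$ we use $h(\eta)$ instead. We allow $h$ to depend holomorphically on $\xi$, in a small disc not containing $0$. Regular expansions are closed under sums, products, differentiation and integration in $\eta$.

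Fuchs's theorem,\cite{Ince} combined with variation of constants, says the following. Let $\theta=\eta\,d/d\eta$ and let $c_0,c_1,c_2$ be holomorphic at $\infty$. If $(\theta^3+c_2\theta^2+c_1\theta+c_0)W$ has a regular expansion at $\infty$, then so has $W$.

We order the monomials $\eta^\rho(\log\eta)^m$ lexicographically, by $(\re\rho,\im\rho,m)$ at $\infty$ and by $(-\re\rho,\im\rho,m)$ at $0$. Every nonzero expansion then has a highest, or leading, term. If $W_2$ has leading term $k\eta^n(\log\eta)^l$ and $F$ has leading term $\phi\,\eta^j(\log\eta)^m$, then
\be\label{bal} 2W_2F_{\eta\eta}+W_2'F_\eta=k\,j(2j+n-2)\,\phi\,\eta^{j+n-2}(\log\eta)^{l+m}+\text{lower terms}.\ee

\begin{lemma}\label{cont}
Suppose that $W_1$ and $W_2$ are analytic.

(a) $\Phi_0$ continues analytically along every path in $\mathbb C^2$ that avoids $R=0$ and along which $W_1$ and $W_2$ continue.

(b) If $W_2$ has a regular expansion at $0$ or at $\infty$, then so has $\Phi_0$. The exponents are integers if $W_2$ is a Laurent polynomial.

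(c) Suppose that the leading monomial $\eta^n(\log\eta)^l$ of $W_2$ at $\infty$ is higher than $\eta^2$. Then the leading exponent $j$ of $\Phi$ at $\infty$ is $0$ or $1-n/2$. In particular, $\re j\le0$.
\end{lemma}

\pf Equations (\ref{mid}) can be solved for two of the second derivatives:
\[ R\,\Phi_{0,\xi\xi}=-N\Phi_0+\tfrac12(D\Phi_1+\eta^2D\Phi_2),\qquad
R\,\Phi_{0,\eta\eta}=N\Phi_0-\tfrac12(D\Phi_1-\xi^2D\Phi_2).\]
Differentiating once more, we see that $(\Phi_{0,\xi},\Phi_{0,\eta},\Phi_{0,\xi\eta})$ satisfies a complete linear system of first order. The functions $\xi\eta$, $\log z$ and $\log w$ give a fundamental matrix of the homogeneous system. It has entries in $\mathbb C[\xi,\eta,1/R]$ and determinant $-4i/R$. Variation of constants therefore gives $\Phi_0$ by quadratures, which proves (a) and (b).

For (c), note that no monomial of $\mathcal L_1\Phi$ is higher than the leading monomial of $\Phi$. By (\ref{bal}), $\mathcal L_2\Phi$ contains a higher one unless $j(2j+n-2)=0$.\qed

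\section{Integrals with polynomial $\Phi_1$ and $\Phi_2$}

\begin{proposition}\label{poly}
Let $\mu_1=\mu_2=\nu=0$. After a constant has been subtracted from $V$, the following holds.

(a) If $(a,b,c)\ne0$, then $W_1=\gamma_1+\alpha\xi^{-2}$ and $W_2=\gamma_2+\beta\eta^{-2}$. If in addition $b=0$, then $\alpha,\beta\in\{0,\hbar^2\}$.

(b) If $a=b=c=0$, then $W_1=\gamma_1+\alpha\xi$ and $W_2=\gamma_2+\beta\eta$.
\end{proposition}

\pf We first show that $W_2$ has a regular expansion at $\infty$. Put $\xi=t\eta$ in the second equation (\ref{lin}), where $t$ is a real constant. By homogeneity, the result has the form
\[ \big[q_0(\theta)+\eta^{-2}q_1(\theta)+\eta^{-4}q_2(\theta)\big]W_2=\text{a Laurent polynomial},\qquad\theta=\eta\,d/d\eta .\]
Here $q_0,q_1,q_2$ are polynomials of degree at most three, which depend linearly on $a$, on $(b,c)$ and on $d$, respectively. The coefficient of $W_2'''$ in $RQ_2$ is
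\[ \Phi_{1,\eta}+\eta^2\Phi_{2,\eta}=-9a\xi\eta^2R-2b\eta(2\xi^2+\eta^2)+c\,\xi\eta^2+d\,\xi .\]
So for generic $t$, each $q_i$ whose constants are not all zero has degree exactly three. It follows that $W_2$ is analytic apart from finitely many points and, by Fuchs's theorem, continues to a regular expansion at $\infty$. The same is true of $W_1$, because the exchange $\xi\leftrightarrow\eta$, $W_1\leftrightarrow W_2$, $\lambda\to-\lambda$ preserves (\ref{master}) and sends $(a,b,c,d)$ to $(a,b,-c,d)$.

Next we let $\eta\to\infty$ in (\ref{master}). One of $\Phi_1,\Phi_2$ contains a positive power of $\eta$, so by Lemma \ref{cont}(c) no term of $W_2$ is higher than $\eta^2$. Subtracting a constant from $V$ only shifts $E$, so we may assume that all terms of $W_2$ are lower than $\eta^2$. (This constant may be complex for the moment. The final formulas show that it is real.) Let
\[ \phi(\xi)\,\eta^j(\log\eta)^m,\qquad \phi=\phi_0+E\phi_1+\lambda\phi_2\neq0,\qquad\re j\ge1,\]
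be the leading term of $\Phi$. The only term of $\mathcal L_2$ that contributes at this order is $-2E(\eta\partial_\eta)^2$. Hence
\be\label{ladder}\mathcal L_1\phi=-2j^2E\phi .\ee
Write $W=W_1$ and, for the rest of the proof, $\theta=\xi\,d/d\xi$. The coefficients of $\lambda$, $E$ and $1$ in (\ref{ladder}) are
\be\label{one} 2\phi_0''=D_1\phi_2,\qquad 2(\theta^2-j^2)\phi_0=D_1\phi_1,\qquad D_1\phi_0=0 .\ee

A constant $W$ has the asserted form, so assume that $W'\not\equiv0$. There are two possibilities for $\phi_2$. If $\phi_2$ is constant, the first equation (\ref{one}) makes $\phi_0$ affine, and the third then makes it constant. If $\phi_2$ is a nonzero multiple of $\xi$, the first equation gives $2\phi_0'=\phi_2'\,(W+k)$ with $k$ constant, and the third becomes the stationary Korteweg--de Vries equation
\be\label{kdv} (3W+k)W'=\tfrac14\hbar^2W'''.\ee

We cannot have $\phi_1=\phi_2=0$, since $\phi_0$ would be a constant and the second equation (\ref{one}) would make it zero. So the leading monomial of $\Phi$ is the highest power of $\eta$ in $\Phi_1$ and $\Phi_2$. Lemma \ref{lead} leaves four cases.

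\emph{Case 1: $a\neq0$.} Here $j=3$, $\phi_1=-4a\xi^3$ and $\phi_2=-3a\xi$. Since $D_1\xi^3=3\xi(\theta+4)W$, the derivative of the second equation (\ref{one}) is
\[ (\theta+4)(\theta-2)(W+k)=4(\theta+1)(\theta+4)W .\]
Thus $(\theta+4)(\theta+2)W$ is constant, and $W=\gamma_1+\alpha\xi^{-2}+\alpha'\xi^{-4}$. The coefficient of $\xi^{-9}$ in (\ref{kdv}) gives $\alpha'=0$.

\emph{Case 2: $a=0$, $b\ne0$.} Here $j=2$, $\phi_1=-2b\xi^2$ and $\phi_2=-b$. The second equation (\ref{one}) says that $(\theta+2)W$ is constant, so $W=\gamma_1+\alpha\xi^{-2}$.

\emph{Case 3: $a=b=0$, $c\ne0$.} Here $j=1$, $\phi_1=d\,\xi$ and $\phi_2=c\,\xi$. The derivative of the second equation (\ref{one}) is
\[ (c\,\xi^2-d)W''+3c\,\xi W'=0 .\]
If $d=0$, then $W=\gamma_1+\alpha\xi^{-2}$. If $d\ne0$, then $W=\gamma_1+\alpha h$ with $h=\xi/\sqrt{c\,\xi^2-d}$. In that case the term $3\alpha^2hh'$ of (\ref{kdv}) is rational, while all the other terms are rational multiples of the square root. So $\alpha=0$, contrary to our assumption.

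\emph{Case 4: $a=b=c=0$.} Here $j=1$, $\phi_1=d\,\xi$ and $\phi_2=0$. The second equation (\ref{one}) says that $W'$ is constant.

In Cases 1 and 3, the coefficient of $\xi^{-5}$ in (\ref{kdv}) gives $\alpha(\alpha-\hbar^2)=0$. This proves the assertions about $W_1$. In particular, all terms of $W_1$ are lower than $\xi^2$. So the argument applies with $\xi$ and $\eta$ exchanged, with no further change in $V$, and gives $W_2$.\qed

\section{Integrals with singular $\Phi_1$ or $\Phi_2$}

In the remaining case $\Phi$ is singular on the isotropic line $z=0$, on which $\xi=w/2$ and $\eta=iw/2$.

\begin{proposition}\label{sing}
If $(\mu_1,\mu_2,\nu)\ne0$, then $W_1$ and $W_2$ are even Laurent polynomials, and $W_1(\xi)+W_2(i\xi)=0$.
\end{proposition}

\pf Put $\delta_1(w)=W_1(w/2)$ and $\delta_2(w)=W_2(iw/2)$. It suffices to show that $\delta_1$ and $\delta_2$ extend to Laurent polynomials with sum zero. Odd powers are then excluded because $W_1$ and $W_2$ have real coefficients.

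We begin with the leading poles of $Q_1$ and $Q_2$ at $z=0$. These are linear forms with rational coefficients, so the poles can be computed with arbitrary holomorphic functions in place of $W_1$ and $W_2$. Put $\delta=\delta_1+\delta_2$. At $\hbar=0$ we have $D=2(W_1+W_2)\partial_z^2+\cdots$, where the omitted terms contain at most one derivative in $z$. If $R^{-1}D\Phi_1$ and $R^{-1}D\Phi_2$ begin with $g(w)z^{-m}$ and $f(w)z^{-m}$, then by (\ref{Q})
\[ Q_1-Q_2=-m\big[4g'-w^2f'+(m-4)wf\big]z^{-m-1}+O(z^{-m}).\]
For $\nu\ne0$ we have $m=5$, $f=12\nu\delta/w$ and $g=w^2f/4$. For $\nu=0$ we have $m=3$, $f=-2\mu_2\delta/w$ and $g=-2\mu_1\delta/w$. So the coefficient of $z^{-m-1}$ is
\[ T\delta=\begin{cases}-180\,\nu\,\delta&\text{if }\nu\ne0,\\
6\sqrt\kappa\,\big(\sqrt\kappa\,\delta/w\big)'&\text{if }\nu=0,\end{cases}
\qquad\text{where }\kappa=4\mu_1-\mu_2w^2 .\]
Apply this to $W_1$ and $W_2$ separately in (\ref{lin}). We obtain
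\be\label{T} T\delta_1=\Lambda,\qquad T\delta_2=-\Lambda,\ee
where the Laurent polynomial $\Lambda(w)$ is the coefficient of $z^{-m-1}$ in $\Pi/(zw)^s$. This finishes the proof if $\nu\ne0$.

Let $\nu=0$, so that $\kappa\not\equiv0$. By (\ref{T}), $\delta_1$ and $\delta_2$ continue analytically along all paths on which $w\kappa\ne0$. Choose any branch of each at a point $w_0$ with $w_0\kappa(w_0)\neq0$, and let $\delta$ be the sum of these branches. We claim that $\delta=0$.

The set $R=0$ has real codimension two in $\mathbb C^2$, so paths can be moved off it. By Lemma \ref{cont}(a), we can thus continue $\Phi_0$, along with the chosen branches, to a neighborhood of $(z,w)=(0,w_0)$ with $z=0$ removed. Let ``hol'' denote any function holomorphic on the whole neighborhood. Since
\[ D\log z=2\,\partial_z\frac{W_1+W_2}{z},\]
we have $D\Phi_i=-2\mu_i\delta z^{-2}+\text{hol}$ for $i=1,2$. The first equation (\ref{mid}) gives
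\be\label{zw} \Phi_{0,zw}=-\frac{\mu_2\delta}{4z^2}+\text{hol},\qquad \Phi_{0,w}=\frac{\mu_2\delta}{4z}+\text{hol}.\ee
Now $M=w\,\partial_zz\partial_z+z\,\partial_ww\partial_w+(z^2+w^2)\partial_z\partial_w$. So the second equation (\ref{mid}) gives
\[ w\,(z\Phi_{0,z})_z=-\frac{\kappa\delta}{4z^2}+\text{hol},\qquad z\Phi_{0,z}=\frac{\kappa\delta}{4wz}+\text{hol}.\]
Among the first and second derivatives of $\Phi_0$, only $\Phi_{0,zz}$ contains $z^{-3}$, with coefficient $-\kappa\delta/(2w)$. The quantum term of $D\Phi_0$ is $-2\hbar^2(\partial_z^2+\partial_w^2)\Phi_{0,zw}$, which contains no $z^{-3}$ by (\ref{zw}). The coefficient of $z^{-3}$ in (\ref{bot}) is therefore $-\kappa\delta^2/w$, and the claim follows.

Since the two branches were chosen independently, $\delta_1=-\delta_2$ is single-valued. By (\ref{T}),
\[ \delta_1=\frac{w}{6\sqrt\kappa}\int\frac{\Lambda\,dw}{\sqrt\kappa}.\]
A zero of $\kappa$ other than $w=0$ is simple. Near it, $\delta_1$ is a holomorphic function plus a multiple of $w/\sqrt\kappa$, and single-valuedness removes the latter. So $\delta_1$ is holomorphic for $w\ne0$. The same formula shows that it grows at most like a power at $0$ and at $\infty$. Hence it is a Laurent polynomial.\qed

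It remains to bound the exponents. Parts (a) and (b) of the next proposition are needed only for Theorem \ref{red}.

\begin{proposition}\label{exp}
Let $W_1$ and $W_2$ be even Laurent polynomials. Then the exponents of $W_2$ lie in $\{-2,0,2,4,6\}$. Moreover:

(a) If $W_2$ has degree $4$ or $6$, then $a$, $b$, $c$, $d$, $\re\mu_1$ and $\re\mu_2$ vanish. If the degree is $6$, then $\re\nu\ne0$.

(b) If the coefficient of $\eta^{-2}$ in $W_2$ is neither $0$ nor $\hbar^2$, then $b$, $\re\mu_1$, $\re\mu_2$ and $\re\nu$ do not all vanish.
\end{proposition}

\pf Let $\Theta=\Phi_2$ if $\Phi_2$ is not constant, and $\Theta=\Phi_1$ otherwise. By (\ref{top}) and (\ref{mid}), $\Theta$ is a nonconstant harmonic function, and $D\Theta$ equals $2\Delta\Phi_0$ or $2M\Phi_0$.

\emph{At $\eta=\infty$.} Let $W_2$ have leading term $k\eta^n$ with $n\ge4$. By Lemma \ref{cont}(c), $\Phi$ contains no positive power of $\eta$. Its leading term cannot be $\phi\,(\log\eta)^m$ with $m>0$ either, since $\mathcal L_2\Phi$ would then contain $km(n-2)\phi\,\eta^{n-2}(\log\eta)^{m-1}$. So $\Phi_0,\Phi_1,\Phi_2$ are bounded. This gives the first statement of (a), and shows that $D_2\Theta=D_1\Theta-D\Theta$ is bounded.

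Up to an additive constant, $\Theta$ is now a nonzero combination of
\[ \arctan\frac\xi\eta=\frac\xi\eta+\cdots,\qquad \re\frac1{z^2}=-\frac1{\eta^2}+\cdots,\qquad \frac{\xi\eta}{R^2}=\frac{\xi}{\eta^3}-\frac{2\xi^3}{\eta^5}+\cdots .\]
Let $j\in\{-1,-2,-3\}$ be the leading exponent of this combination. If $n\ge6$, then $j+n-2>0$, so (\ref{bal}) forces $j=1-n/2$. For $n=6$ this means that $\re\nu\neq0$. The only other possibility is $n=8$, with the combination a multiple of $\xi\eta/R^2$. But the coefficient of $\xi^3$ in the expansion of $D_2(\xi\eta/R^2)$ is $-2D_2\eta^{-5}=-40k\eta+\cdots$, which is unbounded. Hence $n\le6$.

\emph{At $\eta=0$.} Let $W_2$ have leading term $k\eta^n$ with $n\le-2$. The function $\Theta-\Theta(\xi,0)$ vanishes at $\eta=0$ to order $j=1$ or $j=2$. Otherwise the harmonic function $\Theta_\eta$ would have zero Cauchy data, and $\Theta$ would be affine in $\xi$, which Lemma \ref{lead} does not allow.

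Suppose that $n\le-4$, or that $n=-2$ and $j=1$. By (\ref{bal}), $D\Theta$ has a pole of order $2-n-j\ge3$. Hence the leading exponent $\rho$ of $\Phi_0$ is a negative integer. If $n\le-4$, the quantum term of $D\Phi_0$ is lower than the term displayed in (\ref{bal}), and $\rho(2\rho+n-2)\ne0$. This contradicts (\ref{bot}). Hence $n=-2$.

Finally, suppose that the four constants in (b) vanish. Then $\Theta-\Theta(\xi,0)$ is odd in $\eta$, so $j=1$ and $\rho<0$. Since $2\Delta\Phi_0=D\Phi_2$ has at most a triple pole, the leading monomial of $\Phi_0$ is $\eta^{-1}$. As $D_2\eta^{-1}=6(k-\hbar^2)\eta^{-5}+\cdots$, equation (\ref{bot}) gives $k=\hbar^2$.\qed

\section{The list of superintegrable potentials}

We write $[\,,\,]$ for the Poisson bracket or the commutator.

\begin{theorem}\label{main}
In classical and in quantum mechanics, a real potential that separates in parabolic coordinates has an integral of order three if and only if it equals $V_1$, $V_2$ or $V_3$, up to an additive constant. Each of these potentials separates in a second coordinate system, with a second-order integral $Z$, and $[Y,Z]$ is an integral of order three.
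\end{theorem}

\pf Suppose that there is an integral of order three. If $\mu_1=\mu_2=\nu=0$, Proposition \ref{poly} gives $V_2$ or $V_3$. Otherwise, Propositions \ref{sing} and \ref{exp} give
\[ W_1=\alpha\xi^6+\beta\xi^4+k\xi^2+k'+\gamma\xi^{-2},\qquad W_2=\alpha\eta^6-\beta\eta^4+k\eta^2-k'+\gamma\eta^{-2},\]
that is, $V=V_1+k$.

Conversely, $V_1$ separates in Cartesian coordinates. The potential $V_2$ separates in polar coordinates, since $R=2r$, $\xi^2=r+x$ and $\eta^2=r-x$. The potential $V_3$ keeps its form under rotations of the $(\xi,\eta)$ plane, so it separates in the parabolic coordinates whose axis is the $y$ axis. The leading terms of $Z$ in the three cases are $p_2^2$, $L_3^2$ and $L_3p_1$. Those of $[Y,Z]$ are nonzero multiples of $p_1p_2^2$, $L_3^2p_1$ and $L_3(p_1^2+p_2^2)$.\qed

The integral $[Y,Z]$ is not always the only one of order three. Some members of the list have a first-order integral, namely
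\be\label{killing} V=0,\qquad V=2\beta x,\qquad V=\gamma/y^2,\qquad V=\gamma/R .\ee
When $\hbar\neq0$ there are also the special potentials
\be\label{special} V=2\beta x+\hbar^2/y^2,\qquad\quad V=V_2\ \text{ with }\ \alpha,\beta\in\{0,\hbar^2\},\ (\alpha,\beta)\ne(0,0).\ee

\begin{theorem}\label{red}
Let $V$ be one of (\ref{V1}--\ref{V3}), but not one of (\ref{special}). Modulo integrals of lower order, every third-order integral is a multiple of $[Y,Z]$, unless $V$ is one of (\ref{killing}). In that case it is a sum of products of first- and second-order integrals.
\end{theorem}

\pf Let $\mathcal S$ be the space of integrals of order at most three, modulo those of lower order. By Lemmas \ref{gen} and \ref{lead}, it embeds linearly in the ten-dimensional real space of the constants $(a,b,c,d,\mu_1,\mu_2,\nu)$.

Suppose first that $V$ is not in (\ref{killing}). For $V_1$, Proposition \ref{exp} shows that $\re\nu\ne0$ on every nonzero element of $\mathcal S$. For $V_2$ and $V_3$ the conclusion of Proposition \ref{sing} fails, so Proposition \ref{poly} applies. It gives $b\ne0$ for $V_2$ and $d\ne0$ for $V_3$. In each case a single linear functional is injective on $\mathcal S$, so $[Y,Z]$ spans $\mathcal S$.

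For $V=0$, the ten cubic monomials in $L_3,p_1,p_2$ span $\mathcal S$. For the other three potentials in (\ref{killing}), Propositions \ref{exp}(a), \ref{exp}(b) and \ref{sing}, respectively, give $\dim\mathcal S\le4$. In each case there are four independent products of integrals, with leading terms
\[ p_2\cdot\{p_1^2,\,p_1p_2,\,p_2^2,\,L_3p_2\},\qquad p_1\cdot\{p_1^2,\,p_2^2,\,L_3p_2,\,L_3^2\},\qquad L_3\cdot\{p_1^2+p_2^2,\,L_3p_1,\,L_3p_2,\,L_3^2\}.\]
These products span $\mathcal S$.\qed

The potentials (\ref{special}) have to be set aside. For example, $\partial_y^3-3y^{-2}\partial_y+3y^{-3}$ is an integral for the first of them, and its leading term is not that of $[Y,Z]$. Up to the reflection $x\to-x$, they are exactly the $\hbar$-dependent potentials for which Ref.~\onlinecite{PPW} lists additional third-order integrals. The statement there that the third-order integral is a commutator is to be read with the exceptions (\ref{killing}) and (\ref{special}).

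\section{Conclusions}

The classification rests on one alternative. If $\Phi_1$ and $\Phi_2$ are polynomials, the limit $\eta\to\infty$ leaves the one-dimensional equation (\ref{ladder}). This is a ladder-operator condition for the potential $W_1-E\xi^2$, required to hold for every $E$, and it leads to the two Coulomb families. Otherwise $\Phi$ is singular on the isotropic lines through the focus. This ties $W_1$ to $W_2$ and leads to the anisotropic oscillator. Neither case leaves room for the Painlev\'e transcendents found in Cartesian and polar coordinates.

We have not recomputed the explicit integrals tabulated in Ref.~\onlinecite{PPW}, and we have not considered complex potentials, of which that paper gives examples. The proof of Lemma \ref{gen} works in any separable coordinates. It may therefore be useful in the elliptic case, which was posed as an open problem in Ref.~\onlinecite{MPS}.

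\end{document}
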